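\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\mg}{\mathbb M_{24}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fix}{fix}

\title{Mathieu Moonshine and Symmetry Surfing at All Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetry surfing aims to build the representations of Mathieu Moonshine from the symmetries of different K3 orbifolds. An action of the resulting octad group $\Z_2^4\rtimes A_8$ has so far been constructed only at the first massive level. We construct it on the fifteen surviving twisted sectors at every level. The main step is to extend the geometric ${\rm SO}(3)$ action on the massive primaries of a twisted sector of $\mathbb T^4/\Z_2$ to a unitary action of ${\rm SU}(3)$, which we realize on $\cN=2$ primaries in the twisted sector of $\C^3/\Z_2$. Inducing from Klein's subgroup of ${\rm SU}(3)$ gives the moonshine representations of $\Z_2^4\rtimes A_7$, and an explicit modification by signs gives those of the full octad group.
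\end{abstract}

\section{Introduction}

The massive multiplicities $90,462,1540,\ldots$ in the $\cN=4$ decomposition of the elliptic genus of K3 are the dimensions of representations $V_1,V_2,V_3,\ldots$ of the Mathieu group $\mg$. This is Mathieu Moonshine \cite{EOT}. The characters of the $V_h$ were found in \cite{twining}, and Gannon \cite{Gannon} proved that they belong to actual representations. His proof does not exhibit states on which the group acts, and no K3 sigma model has $\mg$ symmetry \cite{GHV}.

Taormina and Wendland proposed to combine the symmetries of several orbifolds $\mathbb T^4/\Z_2$. All of these have the translation symmetry $T=\Z_2^4$. The groups $G_0$ and $G_1$ of the square and tetrahedral Kummer surfaces generate $T\rtimes A_7$ \cite{TW1}. Together with the group $G_2$ of the triangular surface they generate the octad group $G=T\rtimes A_8$ \cite{TW2}. In \cite{TW3} they realized the action of $G$ on $V_1$ on fifteen of the sixteen twisted sectors, following Margolin \cite{Margolin}. This requires a `twist', that is, a change of basis which depends on the sector.

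Gaberdiel, Keller and Paul \cite{GKP} considered all levels. They split $V_h=V_h^\perp\oplus V_h^{\rm rest}$, where $V_h^{\rm rest}$ is the $T$-invariant part. They proved that $V^\perp_h$ is induced from a subgroup of index $15$, and that its restriction to each $G_i$ is the geometric representation $\rho^i_h$ on the fifteen twisted sectors. The action of $G$ is there taken from Gannon's theorem, and the comparison involves $5$ of the $25$ conjugacy classes of $G$. The construction of the action for $h>1$ was left open.

Since then the lifting of the excess orbifold states has been computed at level one \cite{KZ} and related to a geometric ${\rm SU}(2)$ action \cite{TW4}. Chiral de Rham cohomology gives the $V_h$ for the symmetry group of a single K3 surface \cite{cdR}. For larger groups, the closest result that we know is due to Beneish \cite{Beneish}. Building on the Conway module \cite{DMC}, she constructed modules for $T\rtimes A_7$, $A_8$ and several other groups. These modules are virtual, so the moonshine characters arise only after cancellations. Her method also excludes the class 4C, which occurs in $G$.

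\smallskip

In this paper we construct $V_h^\perp$ as a unitary representation of $G$ for all $h$. The idea is that the twist at level one takes place in ${\rm SU}(3)$, which contains both the geometric ${\rm SO}(3)$ and Klein's group $L={\rm PSL}(3,2)$. We show that this ${\rm SU}(3)$ acts at every level. Take three free complex bosons and three free complex fermions, all half-integer moded. Their Fock space is the twisted Ramond sector of $\C^3/\Z_2$, and it carries an $\cN=2$ algebra with $c=9$ that commutes with ${\rm SU}(3)$. We define
\begin{equation}\label{Udef}
U_h=\bigl\{\,\cN=2\text{ primaries with } J_0=0 \text{ and } L_0=\tfrac38+\tfrac h2\,\bigr\}\ .
\end{equation}

Fix a non-trivial character $\chi$ of $T$. Its stabilizer in $A_8={\rm GL}(T)$ is $K=E\rtimes L$ with $E=\Z_2^3$, and we put $H=T\rtimes K$. Letting $K$ act on $U_h$ through $L\subset{\rm SU}(3)$, we obtain a representation of the octad group,
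\begin{equation}\label{Vtilde}
\widetilde V_h=\Ind_H^G(\chi\otimes U_h)\ .
\end{equation}
Fix also a non-trivial character $\xi$ of $E$. Its stabilizer in $L$ is $S_4$, and we put $B=T\rtimes(E\rtimes A_4)$. Finally, let $Y=\bigoplus_hY_h$ be the free boson representation of $A_4$ defined in (\ref{Ydef}) below. Our result is the following.

\begin{thm}\label{main}
For every $h\geq1$:
\begin{enumerate}
\item The restriction of $U_h$ to ${\rm SO}(3)$ is isomorphic to the geometric representation on the massive $\cN=4$ primaries of level $h$ in a twisted sector of $\mathbb T^4/\Z_2$.
\item $V_h^\perp\cong\widetilde V_h$ as representations of $T\rtimes A_7$.
\item There is a decomposition $\Res_LU_h=Z_h\oplus2\Ind_{A_4}^LY_h$. For any such decomposition,
\[
V_h^\perp\ \cong\ \Ind_H^G(\chi\otimes Z_h)\ \oplus\ 2\Ind_B^G(\chi\otimes\xi\otimes Y_h)
\]
as representations of the full octad group.
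\end{enumerate}
\end{thm}

Thus $V_h^\perp$ is obtained from $\widetilde V_h$ by letting $E$ act by signs on $28$ copies of $Y_h$ inside $U_h$. The theorem accounts for all $25$ classes of $G$, and it implies the theorem of \cite{GKP}. It also shows that a single twist, independent of the level, combines the three geometric actions into the representation $\widetilde V_h$ (Corollary~\ref{twist}). The first two statements use only the explicit twining genera. Gannon's theorem enters once, to show that the submodule in the third statement exists. The space $V_h^\perp$ contains asymptotically $15/16$ of the states of $V_h$. We do not give a unitary construction of $V_h^{\rm rest}$, and we do not extend the action to $\mg$.

\smallskip

Section~\ref{s:K3} collects what we need about K3. In section~\ref{s:C3} we compute the ${\rm SU}(3)$ character of $U_h$. Theorem~\ref{main} is proved in section~\ref{s:results}, and section~\ref{s:concl} discusses what remains open. Two appendices contain a coset calculation and the $q$-series identities.

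\section{The twisted sectors of $\mathbb T^4/\Z_2$}\label{s:K3}

\subsection{The twining genera}

With $q=e^{2\pi i\tau}$ we use the abbreviations
\begin{gather*}
f_n=\prod_{m\geq1}(1-q^{nm})\ ,\qquad s_n=\sum_{m\geq1}\sigma_1(m)\,q^{nm}\ ,\qquad z_r=\frac{q^r}{1-q^{2r}}\ ,\\
\psi(q)=\sum_{n\in\Z}q^{2n^2+n}=\frac{f_2^2}{f_1}\ ,\qquad
\Sigma=\sum_{\substack{a>b>0\\ a-b\ {\rm odd}}}(-1)^a\,b\,q^{ab/2}\ .
\end{gather*}
Then $E_2=1-24s_1$, and for every $d\geq1$
\begin{equation}\label{lambert}
\sum_{r\geq1,\ d|r}r\,z_r=d\,(s_d-s_{2d})\ .
\end{equation}

Let $\fix(g)$ be the number of fixed points of $g\in\mg$. The moonshine characters are given by
\begin{equation}
\mathcal H_g=q^{-1/8}\Bigl(-2+\sum_{h\geq1}\Tr_{V_h}(g)\,q^h\Bigr)=\frac{\fix(g)}{24}\,\mathcal H_{\rm 1A}-\frac{F_g}{\eta^3}\ ,
\end{equation}
where the weight two forms $F_g$ are listed in \cite[Table 2]{CD}. The Eisenstein series used there are $\Lambda_N=\frac{N(N-1)}{24}+Ns_1-N^2s_N$. By \cite{DMZ} we have $\eta^3\mathcal H_{\rm 1A}=48\Sigma-2E_2$, so that
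\begin{equation}\label{Qdef}
\eta^3\,\mathcal H_g=2\fix(g)\,\Sigma+Q_g\ ,\qquad Q_g=-F_g-\frac{\fix(g)}{12}E_2\ .
\end{equation}
The $Q_g$ are the quasimodular forms of \cite{BeneishQ}. We need those in Table~\ref{t:Q}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}
\hline
class & cycle shape & $Q_g$\\ \hline
1A & $1^{24}$ & $-2+48s_1$\\
2A & $1^82^8$ & $-2-16s_1+64s_2$\\
2B & $2^{12}$ & $-2+16s_1-96s_2+128s_4=-2f_1^8/f_2^4$\\
3A & $1^63^6$ & $-2-6s_1+54s_3$\\
4A & $2^44^4$ & $-2+16s_2-96s_4+128s_8=-2f_2^8/f_4^4$\\
4B & $1^42^24^4$ & $-2-16s_2+64s_4$\\
4C & $4^6$ & $-2f_1^4f_2^2/f_4^2$\\
6A & $1^22^23^26^2$ & $-2+2s_1-8s_2-18s_3+72s_6$\\
7AB & $1^37^3$ & $-2-s_1+49s_7$\\
8A & $1^22^14^18^2$ & $-2-16s_4+64s_8$\\
12A & $2^14^16^112^1$ & $-2f_1^3f_4^2f_6^3/(f_2f_3f_{12}^2)$\\
14AB & $1^12^17^114^1$ & $-2+\frac13(s_1-4s_2-49s_7+196s_{14}+14\,qf_1f_2f_7f_{14})$\\ \hline
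\end{tabular}
\caption{The forms $Q_g$ for the classes of $\mg$ that meet $H$.}\label{t:Q}
\end{table}

\subsection{The octad group and $V^\perp$}

The group $G$ preserves an octad. On the other $16$ points it acts as the affine group of $T$, and on the octad it acts through $G/T={\rm GL}(T)\cong A_8$. By $A_7$ we mean the stabilizer in $A_8$ of any point of the octad. The map $K\to L={\rm GL}(\ker\chi)$ is restriction to $\ker\chi$, and $E$ is its kernel. We regard $\chi$ as a character of $H$ that is trivial on $K$, and $\xi$ as a character of $E\rtimes A_4$ that is trivial on $A_4$.

Let $\pi_h$ be the representation of $K$ on the $\chi$-eigenspace of $T$ in $V_h$. Since $G$ permutes the fifteen non-trivial characters of $T$ transitively,
\begin{equation}\label{clifford}
V_h^\perp=\Ind_H^G(\chi\otimes\pi_h)\ .
\end{equation}
This is the first statement of the theorem of \cite{GKP}. Our task is to construct $\pi_h$.

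The projector onto the eigenspace is $\frac1{16}\sum_t\chi(t)\,t$. For $k\in K$ we have
\[
\sum_{t\in T}\chi(t)=0\ ,\qquad \sum_{t\in T}\chi(t)\fix(tk)=\sum_{x\in T}\chi\bigl((k-1)x\bigr)=16\ .
\]
Hence (\ref{Qdef}) gives
\begin{equation}\label{Pdef}
f_1^3\sum_{h\geq1}\Tr_{\pi_h}(k)\,q^h=2\Sigma+P_k\ ,\qquad P_k=\frac1{16}\sum_{t\in T}\chi(t)\,Q_{tk}\ .
\end{equation}

\subsection{The geometric action}

The oscillators of $\mathbb T^4$ form doublets of an ${\rm SU}(2)$ that commutes with the $\cN=4$ algebra \cite{GKP,TW4}. On orbifold invariant states it acts through ${\rm SO}(3)$. Consider an element with eigenvalues $\lambda^{\pm1}=e^{\pm2\pi iv}$, and let $D_\lambda(q)$ be its graded trace on the massive primaries of one twisted sector. This sector contains a single massless representation, of spin zero, whose character we call $ch_0$. The Ramond trace is therefore
\begin{equation}\label{twK3}
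\frac12\sum_{i=3,4}\frac{\vartheta_i(\tau,z+v)\,\vartheta_i(\tau,z-v)}{\vartheta_i(\tau,v)^2}=ch_0(\tau,z)+q^{-1/8}D_\lambda\,\frac{\vartheta_1(\tau,z)^2}{\eta^3}\ .
\end{equation}

We expand in $\epsilon=2\pi iz$. We have $\vartheta_1^2=-\eta^6\epsilon^2+O(\epsilon^4)$, and the elliptic genus of K3 is
\[
24\,ch_0+\mathcal H_{\rm 1A}\,\vartheta_1^2/\eta^3=24+2E_2\,\epsilon^2+O(\epsilon^4)\ .
\]
It follows that $ch_0=1+2\Sigma\,\epsilon^2+O(\epsilon^4)$. On the left of (\ref{twK3}) the coefficient of $\epsilon^2$ is $\frac12(\lambda\partial_\lambda)^2\log\bigl(\vartheta_3(\tau,v)\vartheta_4(\tau,v)\bigr)$, where
\[
\vartheta_3(\tau,v)\,\vartheta_4(\tau,v)=f_1^2\prod_{n\geq1\ {\rm odd}}(1-\lambda^2q^n)(1-\lambda^{-2}q^n)\ .
\]
Comparing coefficients we find
\begin{equation}\label{geom}
f_1^3\,D_\lambda=2\Sigma+2\sum_{r\geq1}r\,(\lambda^{2r}+\lambda^{-2r})\,z_r\ .
\end{equation}

\section{The twisted sector of $\C^3/\Z_2$}\label{s:C3}

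\subsection{The spaces $U_h$}

Let $\mathcal F$ be the Fock space of three complex bosons and fermions with modes $\alpha^a_r,\bar\alpha^a_r,\Psi^a_r,\bar\Psi^a_r$, where $a=1,2,3$ and $r\in\Z+\frac12$. We impose no orbifold projection. The group ${\rm SU}(3)$ acts unitarily, with $\alpha,\Psi$ in the $\mathbf 3$ and $\bar\alpha,\bar\Psi$ in the $\bar{\mathbf 3}$. The usual $\cN=2$ generators are ${\rm SU}(3)$ invariant bilinears. They are integer moded, so they form the Ramond algebra with $c=9$. In particular
\begin{equation}\label{GG}
\{G^+_m,G^-_n\}=2L_{m+n}+(m-n)J_{m+n}+3\bigl(m^2-\tfrac14\bigr)\delta_{m,-n}\ .
\end{equation}
The operator $\Delta=L_0-\frac38$ is the oscillator level, and $J_0$ counts $\Psi$ with charge $1$ and $\bar\Psi$ with charge $-1$. A state is primary if it is annihilated by all $L_n,J_n,G_n^\pm$ with $n>0$.

For $\Delta>0$ the primaries form doublets under $G_0^\pm$. The space (\ref{Udef}) therefore splits as $U_h=U_h^+\oplus U_h^-$, where $U^\pm_h$ is annihilated by $G_0^\mp$ and is paired with primaries of charge $\pm1$.

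For example, $U_1=\mathbf 3\oplus\bar{\mathbf 3}$ is spanned by $\alpha^a_{-1/2}|0\rangle$ and $\bar\alpha^a_{-1/2}|0\rangle$. For $h=2$ there are $21$ neutral states with two bosons and $9$ with two fermions. Removing the descendants $L_{-1}|0\rangle$ and $J_{-1}|0\rangle$ leaves $U_2=\mathbf 6\oplus\bar{\mathbf 6}\oplus2\cdot\mathbf 8$. The dimensions $6$ and $28$ are those of the first two massive levels of a twisted sector of $\mathbb T^4/\Z_2$ \cite{GKP}.

\subsection{Decomposition into $\cN=2$ representations}

We use the following standard facts. Consider the Ramond Verma module with $c=9$ built on a doublet with $\Delta=\delta$ and charges $j,j+1$, and put $\nu=j+\frac12$. Its Kac determinants \cite{BFK} are products of powers of
\begin{equation}\label{kac}
a_n=\delta-n\nu+n^2\quad(n\in\Z)\ ,\qquad b_{r,s}=4\delta-\nu^2+(r+s)^2\quad(r,s\geq1)\ .
\end{equation}
If none of these vanishes, the module is irreducible. Its character $\Tr\,(-x)^{J_0}q^{2\Delta}$ is
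\begin{equation}\label{verma}
(-x)^jq^{2\delta}(1-x)\,\mathcal P(x)\ ,\qquad \mathcal P(x)=\prod_{n\geq1}\frac{(1-xq^{2n})(1-x^{-1}q^{2n})}{(1-q^{2n})^2}\ .
\end{equation}
For $\delta=j=0$ only $a_0$ vanishes, and the irreducible module on the neutral ground state has character $\mathcal P(x)$ \cite{Dobrev}. By unitarity, this is the module $M\subset\mathcal F$ generated by $|0\rangle$.

Spectral flow is implemented on $\mathcal F$ by a unitary operator $S$. It commutes with the bosons, shifts $\Psi_r\mapsto\Psi_{r-1}$ and $\bar\Psi_r\mapsto\bar\Psi_{r+1}$, and sends $|0\rangle$ to $\Psi^1_{-1/2}\Psi^2_{-1/2}\Psi^3_{-1/2}|0\rangle$. It commutes with ${\rm SU}(3)$, and $S^n$ changes the quantum numbers by
\begin{equation}\label{flow}
(J_0,\Delta)\mapsto\bigl(J_0+3n,\ \Delta+nJ_0+\tfrac32n^2\bigr)\ .
\end{equation}
The irreducible module $S^nM$ thus has the character
\begin{equation}\label{flowM}
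(-x)^{3n}q^{3n^2}\,\mathcal P(xq^{2n})=(1-x)\,\mathcal P(x)\,\frac{x^{2n}q^{2n^2+n}}{1-xq^{2n}}\ .
\end{equation}
For $n>0$ its primaries have charges $2n,2n+1$, and for $n<0$ they have charges $2n-1,2n$. These modules are therefore pairwise inequivalent, and none of them meets $U_h$ for $h\geq1$.

\begin{lem}\label{decomp}
The orthogonal complement of $\bigoplus_{n\in\Z}S^nM$ in $\mathcal F$ is a direct sum of irreducible Verma modules.
\end{lem}

\noindent\emph{Proof.} By unitarity the complement is a direct sum of irreducible modules. Let $N$ be one of them. By (\ref{GG}) and (\ref{flow}),
\[
\{G^+_{-n},G^-_n\}=2\bigl(\Delta-nJ_0+\tfrac32n^2\bigr)=2\,S^n\Delta\,S^{-n}\ .
\]
This operator is non-negative and its kernel is spanned by $S^n|0\rangle$. It is therefore strictly positive on $N$, for every $n$. The case $n=0$ shows that $N$ is built on a doublet $v_0$, $G_0^+v_0$. Let its parameters be $\delta$ and $j$.

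Put $v_{n+1}=G^+_{-n}v_n$ for $n\geq0$, and $v_n=G^-_nv_{n+1}$ for $n<0$. Then $v_n$ has charge $j+n$ and $\Delta=\delta+\frac12n(n-1)$, which is the lowest possible value for a descendant of this charge. Consequently $G^-_nv_n=0$ and $G^+_{-n}v_{n+1}=0$. On both $v_n$ and $v_{n+1}$ the anticommutator acts as $2a_n$. By strict positivity and induction on $|n|$, all $v_n$ are non-zero and all $a_n$ are positive.

Now choose $n$ with $|2n-\nu|=\frac12$. Then $4\delta-\nu^2=4a_n-\frac14>-\frac14$, so all $b_{r,s}$ are positive as well. No factor in (\ref{kac}) vanishes, and $N$ is a Verma module. $\square$

\subsection{The character of $U_h$}

For $g\in{\rm SU}(3)$ let $t_r=\Tr_{\mathbf 3}(g^r)$, and define
\[
u^\pm_g=\sum_{h\geq1}\Tr_{U_h^\pm}(g)\,q^h\ ,\qquad \Omega_g=\sum_{r\geq1}(t_r-\bar t_r)\,z_r\ .
\]

\begin{lem}\label{char}
We have $\psi(q)\,(u_g^+-u_g^-)=\Omega_g$ and
\begin{equation}\label{master}
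f_1^3\,(u_g^++u_g^-)=2\Sigma+R_g\ ,\qquad R_g=\sum_{r\geq1}r\,(t_r+\bar t_r-2)\,z_r-\Omega_g^2\ .
\end{equation}
\end{lem}

\noindent\emph{Proof.} We compute $\mathcal Z=\Tr_{\mathcal F}\bigl(g\,(-x)^{J_0}q^{2\Delta}\bigr)$ in two ways, to second order in $\epsilon=\log x$. From the oscillators,
\[
\mathcal Z=\prod_{n\geq1\ {\rm odd}}\frac{\det(1-xq^ng)\,\det(1-x^{-1}q^n\bar g)}{\det(1-q^ng)\,\det(1-q^n\bar g)}\ .
\]
Its logarithm is $-\sum_r\frac{z_r}{r}\bigl[(x^r-1)t_r+(x^{-r}-1)\bar t_r\bigr]$, so
\begin{equation}\label{Z1}
\mathcal Z=1-\epsilon\,\Omega_g+\frac{\epsilon^2}2\Bigl(\Omega_g^2-\sum_{r\geq1}r\,(t_r+\bar t_r)\,z_r\Bigr)+O(\epsilon^3)\ .
\end{equation}

Next we use Lemma~\ref{decomp}. Let $m_j(q)$ be the trace of $g\,q^{2\delta}$ on the multiplicity space of the Verma modules with charges $j,j+1$. Thus $m_0=u_g^+$ and $m_{-1}=u_g^-$. Since $S$ commutes with $g$, equations (\ref{verma}) and (\ref{flow}) give $m_{j+2}=q^{2j+3}m_j$. Together with (\ref{flowM}) this yields
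\begin{equation}\label{odake}
\mathcal Z=(1-x)\,\mathcal P(x)\sum_{n\in\Z}q^{2n^2+n}\Bigl(\frac{x^{2n}}{1-xq^{2n}}+x^{2n}u_g^+-x^{-2n-1}u_g^-\Bigr)\ .
\end{equation}
This is a twisted version of the expansion into spectral flow orbits of \cite{Odake}.

In the first term, $n=0$ contributes $\mathcal P(x)=1-s_2\,\epsilon^2+O(\epsilon^4)$. For $n\neq0$ we expand the geometric series. If $a$ runs over the positive odd integers and $b=2|n|$ over the positive even integers, then
\[
x^{1/2}\sum_{n\neq0}\frac{x^{2n}q^{2n^2+n}}{1-xq^{2n}}=\sum_{a>b}\bigl(x^{(a+b)/2}-x^{-(a+b)/2}\bigr)q^{ab/2}=\epsilon\,(s_1-2s_2-\Sigma)+O(\epsilon^3)\ .
\]
The last step uses $s_1-2s_2=\sum_{a,b}a\,q^{ab/2}$ and $\Sigma=\sum_{b>a}a\,q^{ab/2}-\sum_{a>b}b\,q^{ab/2}$.

We insert this into (\ref{odake}), along with $1-x=-x^{1/2}(\epsilon+O(\epsilon^3))$ and Jacobi's identity $\sum_n(4n+1)q^{2n^2+n}=f_1^3$. The result is
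\begin{equation}\label{Z2}
\mathcal Z=1-\epsilon\,\psi(q)(u_g^+-u_g^-)-\epsilon^2\Bigl(s_1-s_2-\Sigma+\tfrac12f_1^3\,(u_g^++u_g^-)\Bigr)+O(\epsilon^3)\ .
\end{equation}
Since $s_1-s_2=\sum_rr\,z_r$, comparing (\ref{Z1}) with (\ref{Z2}) proves the lemma. $\square$

\section{Results}\label{s:results}

\subsection{Geometric representations}

An element of ${\rm SU}(2)$ with eigenvalues $\lambda^{\pm1}$ maps to a rotation $g$ with eigenvalues $\lambda^2,1,\lambda^{-2}$. Then $\Omega_g=0$ and $t_r+\bar t_r-2=2(\lambda^{2r}+\lambda^{-2r})$. So (\ref{master}) agrees with (\ref{geom}), which proves the first statement of Theorem~\ref{main}.

\subsection{Representations of $T\rtimes A_7$}

In Klein's representation of $L$, an element of order $d\leq4$ has eigenvalues $1,e^{\pm2\pi i/d}$. An element of order $7$ has eigenvalues $\zeta,\zeta^2,\zeta^4$, with $\zeta$ a primitive seventh root of unity. In that case $t_r+\bar t_r=-1$ unless $7|r$, and $t_r-\bar t_r=\pm\sqrt{-7}\,\bigl(\frac r7\bigr)$. Hence $\Omega_g=\pm\sqrt{-7}\,w$, where
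\begin{equation}
w=\sum_{r\geq1}\Bigl(\frac r7\Bigr)z_r=q+q^2+q^4+\cdots\ .
\end{equation}
On $L$ the series $R_g$ therefore depends only on the order $d$ of $g$, and we call it $R_d$. From (\ref{lambert}),
\begin{equation}\label{Rd}
\begin{aligned}
R_1&=4s_1-4s_2\ ,\\
R_2&=-4s_1+20s_2-16s_4\ ,\\
R_3&=-2s_1+2s_2+18s_3-18s_6\ ,\\
R_4&=-8s_2+40s_4-32s_8\ ,\\
R_7&=-3s_1+3s_2+49s_7-49s_{14}+7w^2\ .
\end{aligned}
\end{equation}
If the image of $k\in K$ in $L$ has order $d$, then (\ref{Pdef}) and (\ref{master}) give
\begin{equation}\label{compare}
f_1^3\sum_{h\geq1}\bigl(\Tr_{\pi_h}(k)-\Tr_{U_h}(k)\bigr)q^h=P_k-R_d\ .
\end{equation}
The $P_k$ are determined in appendix~\ref{a:cosets} and listed in Table~\ref{t:P}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}
\hline
case & $k$ on $T$ & $k$ on the octad & $d$ & $P_k$\\ \hline
1 & identity & $1^8$ & 1 & $\frac1{16}(Q_{\rm 1A}-Q_{\rm 2A})$\\
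2 & $(2,1,1)$ & $2^4$ & 2 & $\frac18(Q_{\rm 2A}-Q_{\rm 2B})$\\
3 & $(2,2)$ & $1^42^2$ & 2 & $\frac14(Q_{\rm 2A}-Q_{\rm 4B})$\\
4 & $(3,1)$ & $4^2$ & 4 & $\frac14(Q_{\rm 4B}-Q_{\rm 4A})$\\
5 & $(4)$ & $1^22^14^1$ & 4 & $\frac12(Q_{\rm 4B}-Q_{\rm 8A})$\\
6 & order 3 & $1^23^2$ & 3 & $\frac14(Q_{\rm 3A}-Q_{\rm 6A})$\\
7 & order 7 & $1^17^1$ & 7 & $\frac12(Q_{\rm 7AB}-Q_{\rm 14AB})$\\ \hline
8 & $(2,1,1)^*$ & $2^4$ & 1 & $\frac18(Q_{\rm 2A}+3Q_{\rm 2B}-4Q_{\rm 4A})$\\
9 & $(3,1)^*$ & $4^2$ & 2 & $\frac14(Q_{\rm 4B}+Q_{\rm 4A}-2Q_{\rm 4C})$\\
10 & order 6 & $2^16^1$ & 3 & $\frac12(Q_{\rm 6A}-Q_{\rm 12A})$\\ \hline
\end{tabular}
\caption{The elements of $K$. Unipotent elements are labelled by their Jordan blocks. For the types $(2,1,1)$ and $(3,1)$, a star marks the case in which $\chi$ is trivial on the fixed vectors of $k$. The order of $k$ is $d$ in cases 1--7 and $2d$ in cases 8--10.}\label{t:P}
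\end{table}

In cases 1--6, substituting Table~\ref{t:Q} gives exactly the expressions (\ref{Rd}), so $P_k=R_d$. In case 7 it gives
\[
P_k-R_7=\tfrac73\bigl(s_1-s_2-7s_7+7s_{14}-3w^2-qf_1f_2f_7f_{14}\bigr)\ ,
\]
which vanishes by (\ref{id14}). The cusp form in the twining genus of 14AB is thus produced by the term $\Omega_g^2$ in (\ref{master}), which is zero on ${\rm SO}(3)$.

The elements in cases 8--10 have no fixed point on the octad. So the characters of $\chi\otimes\pi_h$ and $\chi\otimes U_h$ agree on every element of $H$ that is conjugate in $G$ to an element of $T\rtimes A_7$. By (\ref{Vtilde}), (\ref{clifford}) and the formula for induced characters, this proves the second statement of Theorem~\ref{main}.

We can now describe the twist. By the first statement we may identify the massive primaries of each of the fifteen twisted sectors with $U_h$, so that ${\rm SU}(3)^{15}$ acts on their direct sum.

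\begin{cor}\label{twist}
For $i=0,1,2$ there is an element $\gamma^i\in{\rm SU}(3)^{15}$, independent of $h$, such that $\gamma^i\rho^i_h(\gamma^i)^{-1}$ is the action of $G_i$ on $\widetilde V_h$. Moreover $\Res_{G_i}V_h^\perp\cong\rho_h^i$.
\end{cor}

\noindent\emph{Proof.} We have $G_i=T\rtimes\Gamma$, where $\Gamma\subset A_8$ is $\Z_2^2$, $A_4$ or $S_3$ and fixes a point of the octad \cite{GKP}. Label the sectors by the non-trivial characters $\chi'$ of $T$, and choose $n_{\chi'}\in A_8$ with $n_{\chi'}\chi=\chi'$. In both actions $T$ acts on the sector $\chi'$ by the character $\chi'$, and $k\in\Gamma$ maps this sector to the sector $k\chi'$. In $\rho_h^i$ it does so by $\varrho(k)$, where $\varrho:\Gamma\to{\rm SO}(3)$ is injective. In $\widetilde V_h$ it does so by the image $c(k,\chi')\in L$ of $n_{k\chi'}^{-1}\,k\,n_{\chi'}\in K$.

Pick $\chi'$ in each $\Gamma$-orbit. On its stabilizer, $c(\cdot,\chi')$ is a homomorphism. It is injective, because the non-trivial elements of $E$ have no fixed point on the octad. Elements of order $1,2,3$ have trace $3,-1,0$ both in ${\rm SO}(3)$ and in $L$. On the stabilizer we therefore have $c(\cdot,\chi')=\gamma_{\chi'}\,\varrho\,\gamma_{\chi'}^{-1}$ for some $\gamma_{\chi'}\in{\rm SU}(3)$. Then
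\[
\gamma_{k\chi'}=c(k,\chi')\,\gamma_{\chi'}\,\varrho(k)^{-1}
\]
is well defined, and these fifteen matrices form the required $\gamma^i$. The last claim follows from the second statement of the theorem, since $G_i$ lies in a copy of $T\rtimes A_7$. $\square$

\smallskip

The last claim is the second statement of the theorem of \cite{GKP}. Note that the properties established there do not determine $V_h^\perp$. In the notation of \cite{GKP}, both $\widetilde V_2=2\,(\mathbf{90}\oplus\mathbf{120})$ and $V_2^\perp=2\cdot\mathbf{210}$ have them. We now account for the difference.

\subsection{Representations of the octad group}

Let $A_4$ act on $\C^3$ by the rotations of a tetrahedron, and let $\omega$ be a non-trivial one-dimensional character of $A_4$. We define the graded representation
\begin{equation}\label{Ydef}
Y={\rm Sym}\Bigl(\bigoplus_{n\geq1}\C^3_{(n)}\Bigr)\otimes\bigoplus_{p\in(1+4\Z)^4}\C\,|p\rangle\ ,\qquad a\,|p\rangle=\omega(a)^{p_1+p_2+p_3+p_4}\,|ap\rangle\ .
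\end{equation}
Here $\C^3_{(n)}$ has degree $n$, the state $|p\rangle$ has degree $\frac12p^2$, and $a\in A_4$ permutes the four components of $p$. Let $y_1$ and $y_2$ be the graded traces of the identity and of an involution. Let $y_3$ be the sum of the graded traces of an element of order three and of its inverse. Only fixed vectors $p$ contribute to a trace, and $\sum_{n\in1+4\Z}q^{n^2/2}=q^{1/2}\psi(q^4)$. This gives
\begin{equation}\label{ychar}
y_1=\frac{q^2\,\psi(q^4)^4}{f_1^3}\ ,\qquad y_2=\frac{q^2\,\psi(q^8)^2f_1}{f_2^2}\ ,\qquad y_3=-\frac{q^2f_4^2f_{24}^3}{f_3f_8f_{12}^2}\ .
\end{equation}
For $y_3$ the fixed vectors are $(m,m,m,n)$. The oscillators contribute $1/f_3$, the sum over $m$ contributes $q^{3/2}f_{24}^2/f_{12}$, and the triple product identity gives
\[
\sum_{n\in1+2\Z}e^{2\pi in/3}q^{n^2/2}=-q^{1/2}\,\frac{f_4^2f_{24}}{f_8f_{12}}\ .
\]
In appendix~\ref{a:q} we show that
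\begin{equation}\label{defect}
\frac{P_k-R_d}{f_1^3}=\begin{cases}-32\,y_1&\text{in case 8},\\ -8\,y_2&\text{in case 9},\\ -4\,y_3&\text{in case 10}.\end{cases}
\end{equation}

Now consider the two graded representations of $K$
\[
I=\Ind_{E\rtimes A_4}^K(\xi\otimes Y)\ ,\qquad I^0=\Ind_{E\rtimes A_4}^K(Y)\ .
\]
Write $k=el$ with $e\in E$ and $l\in L$. Then $\Tr_I(k)-\Tr_{I^0}(k)$ is the sum of $-2\Tr_Y(x^{-1}lx)$ over those cosets $x\in L/A_4$ that are fixed by $l$ and satisfy $(x\xi)(e)=-1$. There are $14$ cosets, two for each non-trivial character $x\xi$ of $E$. We go through the possible $l$.
\begin{itemize}
\item If $l=1$, all cosets are fixed. For $e\neq1$, four of the seven characters take the value $-1$ on $e$, and the difference is $-16y_1$. For $e=1$ it is zero.
\item The involutions in $A_4$ are the elements of $L$ whose fixed space in $E$ is $\ker\xi$. An involution $l$ therefore fixes exactly the two cosets for which $\ker(x\xi)$ is its fixed space. They contribute precisely when $l$ does not fix $e$, that is, when $k$ has order four. The difference is then $-4y_2$.
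\item An element $l$ of order three fixes one character $x\xi$, with kernel $(l-1)E$, and both cosets that belong to it. The two elements $x^{-1}lx$ lie in mutually inverse classes of $A_4$. They contribute precisely when $k$ has order six, and the difference is then $-2y_3$.
\item Elements of order four or seven fix no coset.
\end{itemize}
So $2(\Tr_I-\Tr_{I^0})$ vanishes in cases 1--7, and it equals (\ref{defect}) in cases 8--10. By (\ref{compare}) we obtain an identity of characters of $K$,
\begin{equation}\label{final}
\pi_h=U_h-2I_h^0+2I_h\ .
\end{equation}

The group $E$ acts trivially on $U_h$ and $I^0_h$, and it has no invariants in $I_h$. Hence $U_h-2I_h^0$ is the $E$-invariant part of $\pi_h$. By \cite{Gannon} $\pi_h$ is an actual representation, and so the same holds for $Z_h=U_h-2I_h^0$. Since $\Res_LI_h^0=\Ind_{A_4}^LY_h$, this is the decomposition claimed in the theorem, and it determines $Z_h$ up to isomorphism. We have $\pi_h\cong Z_h\oplus2I_h$, and (\ref{clifford}) gives the third statement. This completes the proof of Theorem~\ref{main}. $\square$

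\smallskip

The first levels can be compared with the tables of \cite{GKP}. The subgroup $B$ has index $210$. For $h=1$ we have $Y_1=0$ and $Z_1=\mathbf 3\oplus\bar{\mathbf 3}$, which gives the $\mathbf{45}'\oplus\overline{\mathbf{45}}{}'$ of \cite{TW3}. For $h=2$ we have $Y_2=\omega$ and $Z_2=0$, which gives $2\cdot\mathbf{210}$. For $h=3$ we have $\dim Y_3=3$ and $\dim Z_3=98-84=14$, in agreement with $2\,(\mathbf{315}_1\oplus\mathbf{315}_2)\oplus2\cdot\mathbf{105}_2$.

\subsection{The parity of the multiplicities}

The multiplicities in $V_h$ are known to be even, apart from certain complex conjugate pairs whose occurrence is governed by the discriminant $1-8h$ \cite{Gannon,parity}. For $V_h^\perp$ the splitting $U_h=U_h^+\oplus U_h^-$ explains this pattern.

On $L$ the series $\Omega_g$ vanishes except on elements of order seven. For those we use Ramanujan's identity $w=q\,\psi(q)\psi(q^7)$ \cite[Ch.~19, Entry~17]{Berndt}, and Lemma~\ref{char} gives $u^+_g-u_g^-=\pm\sqrt{-7}\,q\,\psi(q^7)$. As characters of $L$ we therefore have
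\begin{equation}
U_h^+-U_h^-=\begin{cases}\mathbf 3-\bar{\mathbf 3}&\text{if } 8h-1=7\ell^2\text{ for an integer }\ell,\\ 0&\text{otherwise}.\end{cases}
\end{equation}
By (\ref{final}), $\pi_h\equiv U_h^+-U_h^-$ modulo two. So all multiplicities in $V_h^\perp$ are even, except that those of $\mathbf{45}'$ and $\overline{\mathbf{45}}{}'$ are odd when $8h-1=7\ell^2$.

\section{Conclusions}\label{s:concl}

We have constructed the moonshine action of the octad group on the fifteen twisted sectors at all levels. For $T\rtimes A_7$ the construction needs only free fields and Klein's representation of $L$, and the twist found at level one works unchanged at every level. For the octad group one further ingredient is needed, namely the action of $E$ by signs. The geometric groups do not detect it.

Several questions remain. We identified $U_h$ with the orbifold states by comparing characters, and we do not claim that ${\rm SU}(3)$ preserves the operator products of $\mathbb T^4/\Z_2$. We also have no preferred embedding of $2\Ind_{A_4}^LY_h$ into $U_h$. A natural one would remove the only use of Gannon's theorem.

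For $V_h^{\rm rest}$ we obtain only a virtual description. Since $T$ acts trivially on it, it equals $\Res_{A_8}V_h-\Res_{A_8}V_h^\perp$, where the first term is given by the virtual module of \cite{Beneish} and the second by Theorem~\ref{main}. Finally, the irrationality $\sqrt{-7}$ entered above through the difference between primaries paired with charge $+1$ and with charge $-1$. It would be interesting to know whether $\sqrt{-15}$ and $\sqrt{-23}$ arise in the same way, from a twisted $\cN=2$ module with $c=9$ on which all of $\mg$ acts.

\appendix

\section{The cosets of $T$}\label{a:cosets}

Here we derive Table~\ref{t:P}. An element $k\in K$ fixes $\chi$, so it has the eigenvalue $1$ on $T=\mathbb F_2^4$. It is therefore either unipotent, or the sum of a unipotent part and one irreducible block of order $3$ or $7$. Since $k$ fixes one of the $24$ points, its order determines its cycle shape. Subtracting the cycles on $T$ gives the shape on the octad, which is the same for all elements $tk$.

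Write $n=k-1$. The class of $tk$ depends only on $t\in T/nT$, and $\chi$ is a non-trivial character of this quotient. For $t=0$ we get the class of $k$. For $t\neq0$ the affine map $tk$ has no fixed point on $T$. Its cycles follow from $(tk)^2=(nt)\,k^2$ and $(tk)^4=(n^3t)\,k^4$ if $k$ is unipotent. Otherwise we may take $t$ in the unipotent summand, and the cycles are those of a product of two maps. The result is:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|l|}
\hline
$k$ & $|T/nT|$ & $t=0$ & $t\neq0$, with the cycles on $T$\\ \hline
identity & 16 & 1A & $15\times$ 2A $(2^8)$\\
$(2,1,1)$ & 8 & 2A & $3\times$ 2B $(2^8)$, \ $4\times$ 4A $(4^4)$\\
$(2,2)$ & 4 & 2A & $3\times$ 4B $(4^4)$\\
$(3,1)$ & 4 & 4B & $1\times$ 4A $(2^44^2)$, \ $2\times$ 4C $(4^4)$\\
$(4)$ & 2 & 4B & $1\times$ 8A $(8^2)$\\
order 3 & 4 & 3A & $3\times$ 6A $(2^26^2)$\\
order 6 & 2 & 6A & $1\times$ 12A $(4^112^1)$\\
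order 7 & 2 & 7AB & $1\times$ 14AB $(2^114^1)$\\ \hline
\end{tabular}
\end{center}
In the two rows with two entries, the first entry comes from the $t$ that are represented by fixed vectors of $k$. Together with $0$ these form a subgroup of index two in $T/nT$, and the sum against $\chi$ depends on whether $\chi$ is trivial on it. In the other rows the sum does not depend on $\chi$. This gives the last column of Table~\ref{t:P}.

The number $d$ is the order of $k$ on the hyperplane $\ker\chi\supset nT$. For the types $(2,1,1)^*$ and $(3,1)^*$ this hyperplane is $\ker n$ and $\ker n^2$ respectively, so $d=1$ and $d=2$. For $k$ of order six it is $nT$, so $d=3$. In the remaining cases no non-trivial power of $k$ acts trivially on it.

\section{Identities between $q$-series}\label{a:q}

The sum $\sum_{m|N}c_m(s_m-\frac1{24})$ is a modular form of weight two on $\Gamma_0(N)$ if $\sum_mc_m/m=0$. By the valence formula, a holomorphic form of weight two is determined by its coefficients up to $q^4$ for $N=14$, and up to $q^2$ for $N=6$.

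\paragraph{Case 7.} The theta series
\[
\theta(\tau)=\sum_{m,n\in\Z}q^{m^2+mn+2n^2}=1+2\sum_{r\geq1}\Bigl(\frac r7\Bigr)\frac{q^r}{1-q^r}
\]
has weight one on $\Gamma_0(7)$ with a quadratic character, and $w=\frac12(\theta(\tau)-\theta(2\tau))$. Both sides of
\begin{equation}\label{id14}
3w^2+qf_1f_2f_7f_{14}=s_1-s_2-7s_7+7s_{14}
\end{equation}
are thus forms of weight two on $\Gamma_0(14)$. We have $w^2=q^2+2q^3+q^4+\cdots$ and $qf_1f_2f_7f_{14}=q-q^2-2q^3+q^4+\cdots$. Both sides begin with $q+2q^2+4q^3+4q^4$, so they are equal.

\paragraph{Case 8.} Table~\ref{t:Q} and (\ref{Rd}) give
\[
P_k-R_1=-32\,(s_2-3s_4+2s_8)=-32\sum_{m\ {\rm odd}}\sigma_1(m)\,q^{2m}\ .
\]
By Legendre's formula for sums of four triangular numbers, this equals $-32\,q^2\psi(q^4)^4=-32f_1^3y_1$.

\paragraph{Case 9.} Let $\varphi_\pm=\sum_{m\in\Z}(\pm q)^{m^2}$. Then
\[
\varphi_-=f_1^2/f_2\ ,\qquad \varphi_+\varphi_-=f_2^4/f_4^2\ ,\qquad \varphi_+-\varphi_-=4q\,\psi(q^8)\ .
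\]
Hence $Q_{\rm 2B}=-2\varphi_-^4$, $Q_{\rm 4A}=-2\varphi_+^2\varphi_-^2$ and $Q_{\rm 4C}=-2\varphi_+\varphi_-^3$. Since $Q_{\rm 4B}-4R_2=Q_{\rm 2B}$,
\[
P_k-R_2=\tfrac14(Q_{\rm 2B}+Q_{\rm 4A}-2Q_{\rm 4C})=-\tfrac12\,\varphi_-^2\,(\varphi_+-\varphi_-)^2=-8f_1^3y_2\ .
\]

\paragraph{Case 10.} We first note that
\[
R_3-\tfrac12Q_{\rm 6A}=1-3s_1+6s_2+27s_3-54s_6=\frac{f_1^3f_2^3}{f_3f_6}\ .
\]
The second equality holds because both sides are holomorphic forms of weight two on $\Gamma_0(6)$ that begin with $1-3q-3q^2$. Therefore
\begin{equation}\label{id12}
P_k-R_3=\frac{f_1^3}{f_3}\Bigl(\frac{f_4^2}{f_{12}^2}\cdot\frac{f_6^3}{f_2}-\frac{f_2^3}{f_6}\Bigr)\ .
\end{equation}
The cubic theta functions have the dissections \cite{HGB}
\[
\frac{f_3^3}{f_1}=\frac{f_4^3f_6^2}{f_2^2f_{12}}+q\,\frac{f_{12}^3}{f_4}\ ,\qquad
\frac{f_1^3}{f_3}=\frac{f_4^3}{f_{12}}-3q\,\frac{f_2^2f_{12}^3}{f_4f_6^2}\ .
\]
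With $q$ replaced by $q^2$, they show that the bracket in (\ref{id12}) equals $4q^2f_4^2f_{24}^3/(f_8f_{12}^2)$. Thus $P_k-R_3=-4f_1^3y_3$, which completes the proof of (\ref{defect}).

\end{document}
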